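\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\Rel}{\mathrm{Re}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Fin}{\mathrm{Fin}}
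\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\cv}{^{\smile}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\opu}{\mathsf{u}}
\newcommand{\ope}{\mathsf{e}}
\newcommand{\opd}{\mathsf{d}}
\newcommand{\opr}{\mathsf{r}}
\newcommand{\opk}{\mathsf{k}}

\title{Canonicity is as Hard as Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonicity underlies both the completeness theorems of unified correspondence theory and the conservativity of the display calculi which that theory produces. Since Sahlqvist's theorem, larger and larger effective classes of canonical axioms have been found. This paper determines the complexity of the class which they approximate.

We prove that the set of canonical formulas of the basic modal language is many-one equivalent to the set of valid sentences of full second-order logic. Hence it is not recursively enumerable, nor definable in $n$th-order arithmetic for any $n$, and some modal formula is canonical if and only if the continuum hypothesis holds. No effective family of canonical axioms or of proper display calculi exhausts it, even when auxiliary connectives are allowed.

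We also characterize what one canonical axiom can express. In any finite signature of distributive lattice expansions, a logic is recursively enumerable and canonical if and only if it has a conservative extension axiomatized by a single canonical inequality.

Both results come from a first-order condition which forces an element of a canonical extension to belong to the original algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the class of all canonical axioms, and thereby the limits of any method which establishes canonicity by computation.

\paragraph{Canonicity via correspondence.}
An axiom is \emph{canonical} if its validity passes from every algebra to the canonical extension of that algebra. Canonical axioms generate logics which are strongly complete for their relational semantics. J\'onsson and Tarski \cite{JT} gave the first syntactic criterion for canonicity, and Sahlqvist \cite{Sah} the best known one. Sahlqvist's class was enlarged to the inductive formulas \cite{GV}, and further canonical axioms were obtained by pseudo-correspondence \cite{Ven}. Unified correspondence theory \cite{CGP,CP} defines inductive inequalities for all logics of distributive lattice expansions (\emph{DLE-logics}). Its algorithm ALBA certifies the canonicity of every inequality on which it succeeds.

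\paragraph{Canonicity and display calculi.}
Greco, Ma, Palmigiano, Tzimoulis and Zhao \cite{GMPTZ} used this theory to describe the axioms which can be turned into analytic structural rules of Belnap's display calculi \cite{Bel}. Their work extends Kracht's \cite{Kra96} and runs parallel to that of Ciabattoni and Ramanayake \cite{CR}. The axioms in question are the analytic inductive ones. Canonicity is what allows the resulting calculi to use the residuals of all connectives without proving new theorems in the original language. With a more liberal format of rules, the method has recently been extended to all inductive axioms \cite{DGP}.

Each of these developments captures a recursively enumerable (r.e.) class of canonical axioms. It is natural to ask whether some further extension could capture all of them, at least up to equivalence or with the help of auxiliary connectives. One may also ask which logics would be within reach if it did.

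\paragraph{Known limits.}
Canonicity is undecidable (cf.\ \cite[Chapter 9]{Kra99}, and \cite[Chapter 17]{CZ} for the method). Undecidability is compatible with the existence of an algorithm which succeeds exactly on the canonical inputs, and we know of no earlier result excluding such an algorithm. At the level of logics, there are canonical logics which no elementary class of frames determines \cite{GHV}. There are also canonical logics every axiomatization of which contains infinitely many non-canonical axioms \cite{HV,GH}.

\paragraph{Contributions.}
Our first result gives the exact complexity of canonicity.
\begin{quote}
\textbf{Theorem \ref{thm:main}.} \emph{The set of canonical formulas of the basic modal language and the set of valid sentences of full second-order logic are many-one equivalent.}
\end{quote}
The same holds for the canonical inequalities of a wide range of DLE-signatures (Corollary \ref{cor:signatures}). It follows that the first question above has a negative answer, even for methods which use an oracle for $n$th-order arithmetic (Corollary \ref{cor:limits}). It also follows that the canonicity of a modal formula can be independent of ZFC (Corollary \ref{cor:CH}).

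Our second result answers the second question, uniformly in the signature.
\begin{quote}
\textbf{Theorem \ref{thm:basis}.} \emph{A DLE-logic in a finite signature is r.e.\ and canonical if and only if it has a conservative extension, in a finite signature, which is axiomatized by one canonical inequality.}
\end{quote}
In particular, for r.e.\ logics the obstruction found in \cite{HV,GH} always disappears once finitely many connectives are added.

The two proofs share their main step. In algebras with a pairing function, passing to the canonical extension means passing from the \emph{definable} relations of a saturated structure to its \emph{invariant} relations. We isolate a first-order condition on a set, depending on a parameter $x$, which is vacuous when $x$ is finite and which makes an invariant set definable when $x$ is infinite (Lemma \ref{lem:key}). An axiom containing this condition can lose its validity in a canonical extension only through finite values of the parameter. In this way canonicity detects the difference between finite and infinite, which first-order logic cannot express.

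\paragraph{Structure of the paper.}
Sections \ref{sec:DLE} and \ref{sec:RA} collect the known results that we use. Section \ref{sec:strategy} restates canonicity as a definability problem and proves the main lemma. Section \ref{sec:SO} proves the first theorem and its corollaries, and Section \ref{sec:basis} proves the second. Section \ref{sec:comparison} compares our method with earlier ones, and Section \ref{sec:conclusion} concludes. Appendix \ref{app} contains a routine translation.

\section{Preliminaries on DLE-logics and canonical extensions}\label{sec:DLE}

This section fixes the algebraic setting, which is that of \cite[Section 3]{GMPTZ}.

\subsection{DLE-logics and their frames}\label{ssec:frames}

A \emph{signature} consists of disjoint finite sets $\cF$ and $\cG$ of connectives. Each connective $h$ has an arity $n_h$ and an order-type $\varepsilon_h\in\{1,\partial\}^{n_h}$. A \emph{DLE} is a bounded distributive lattice with an operation for each connective, subject to the following requirement. After the order is reversed in the coordinates marked $\partial$, each $f\in\cF$ preserves finite joins in each coordinate, and each $g\in\cG$ preserves finite meets in each coordinate.

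A \emph{DLE-logic} is the set of inequalities valid in some class of DLEs. Normal modal logics are regarded as DLE-logics with $\cF=\{\Diamond\}$ and $\cG=\{\neg\}$, and $\bK\oplus\varphi$ is the least one containing $\varphi$. Finitely many inequalities $s_i\le t_i$ axiomatize the same logic as the single inequality
\begin{equation}\label{eq:merge}
\textstyle\bigvee_i(s_i\wedge q_i)\ \le\ \bigvee_i(t_i\wedge q_i),
\end{equation}
where the $q_i$ are fresh variables. Let $\bL'$ be a logic in an expansion of the signature of $\bL$. We call $\bL'$ a \emph{conservative extension} of $\bL$, and $\bL$ a \emph{fragment} of $\bL'$, if $\bL$ consists of the inequalities of $\bL'$ in the smaller signature.

A \emph{frame} is a preorder $(M,\sqsubseteq)$ with relations $R_h\subseteq M^{1+n_h}$, such that $R_f$ is upward closed and $R_g$ is downward closed in the first coordinate, for $f\in\cF$ and $g\in\cG$. Write $X^1=X$ and $X^\partial=M\setminus X$. The up-sets of a frame form a DLE $M^+$, with
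\begin{equation}\label{eq:complex}
\begin{aligned}
f(\vec X)&=\{w\mid \exists\vec v\,(R_f(w,\vec v)\text{ and }v_i\in X_i^{\varepsilon_f(i)}\text{ for all }i)\},\\
g(\vec X)&=M\setminus\{w\mid \exists\vec v\,(R_g(w,\vec v)\text{ and }v_i\notin X_i^{\varepsilon_g(i)}\text{ for all }i)\}.
\end{aligned}
\end{equation}
Disjoint unions of frames correspond to products of these algebras.

\subsection{Canonical extensions}

The \emph{canonical extension} $\A^\delta$ of a DLE $\A$ is the dense and compact completion of its lattice, with the $\sigma$-extensions of the operations in $\cF$ and the $\pi$-extensions of those in $\cG$ \cite{GJ04}. A variety is \emph{canonical} if it is closed under $\A\mapsto\A^\delta$. A logic, inequality or modal formula is canonical if the variety it defines is. By an \emph{operator} we mean an operation preserving finite joins, including $\bot$, in each coordinate. Boolean algebras with operators are called BAOs.

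\begin{fact}[\cite{JT,GJ04,Sof}]\label{fact:can}\leavevmode
\begin{enumerate}
\item An embedding $\A\to\B$ of DLEs extends to an embedding $\A^\delta\to\B^\delta$, whose image is the complete sublattice generated by the image of $\A$. A surjective homomorphism extends to a surjective homomorphism. Canonical extension commutes with finite products.
\item Every canonical extension is isomorphic to $M^+$ for some frame $M$. For a BAO, one can take its ultrafilter frame.
\item If a term $t$ is built from variables and closed terms by $\wedge$ and the operators of a BAO $\C$, then $t^{\C^\delta}=(t^\C)^\sigma$.
\end{enumerate}
\end{fact}

\begin{remark}\label{rem:linear}
Call a term as in item 3 \emph{linear} if no variable occurs twice in it. A linear term defines an operator. A \emph{signed linear term} is obtained from a linear one by complementing some of its variables, and possibly the whole term. We treat it as a connective in $\cG$ if the whole term is complemented, and as one in $\cF$ otherwise. Complementation is an isomorphism between a Boolean algebra and its order dual, and its extension is again complementation. Hence item 3 shows that the extension of the operation defined on $\C$ by a signed linear term is defined on $\C^\delta$ by the same term.
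\end{remark}

\begin{lemma}\label{lem:fragment}
Every fragment of a canonical logic is canonical.
\end{lemma}
\begin{proof}
The reducts of the algebras of the larger logic form a class closed under products and canonical extensions. The variety of the fragment therefore consists of the homomorphic images of their subalgebras. Apply Fact \ref{fact:can}(1).
\end{proof}

\section{Preliminaries on relation algebras with pairing}\label{sec:RA}

This section recalls how first-order logic is expressed by equations. References are \cite{TG,HH}.

A \emph{relation algebra} is a BAO with composition $\comp$, converse ${}\cv$ and identity $\id$ which satisfies Tarski's finite list of equations. The algebra of all binary relations on a set $M$ is denoted by $\Rel(M)$. Every relation algebra is a subdirect product of simple ones. Elements $P,Q$ are \emph{quasi-projections} if
\begin{equation}\label{eq:qp}
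P\cv\comp P\le\id,\qquad Q\cv\comp Q\le\id,\qquad P\cv\comp Q=\top .
\end{equation}
In $\Rel(M)$ this says that $P$ and $Q$ are partial functions and that every pair has the form $(Pz,Qz)$. Put $\pi_i=Q^i\comp P$. Then every tuple $(a_0,\dots,a_n)$ has the form $(\pi_0z,\dots,\pi_nz)$.

\begin{fact}[Tarski; cf.\ {\cite[Section 8.4]{TG}}]\label{fact:tarski}
A relation algebra with quasi-projections is representable. In particular, if it is simple, then it embeds into $\Rel(M)$ for some nonempty $M$.
\end{fact}

The first item of the next lemma is also due to Tarski \cite[Chapter 4]{TG}. A proof of the lemma is given in Appendix \ref{app}.

\begin{lemma}\label{lem:translation}
Consider structures $M$ for a vocabulary of binary relation symbols, two of which are interpreted as quasi-projections $P,Q$.
\begin{enumerate}
\item From a first-order formula $\gamma(v_0,v_1)$ one can compute a relation algebra term $\gamma^*$, built from the symbols of the vocabulary, whose value in $\Rel(M)$ is the relation defined by $\gamma$. If $\gamma$ is a sentence, this value is $\top$ or $\bot$ according to whether $M\models\gamma$.
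\item For each formula $\gamma(v_0,\dots,v_{2n+1})$, the operation
\[(y_1,\dots,y_n)\mapsto\{(a_0,a_1)\mid\exists a_2\dots a_{2n+1}\,(\gamma(\vec a)\text{ and }(a_{2i},a_{2i+1})\in y_i\text{ for }1\le i\le n)\}\]
is defined on $\Rel(M)$ by a linear term, independent of $M$, in which the symbols of the vocabulary are constants.
\end{enumerate}
\end{lemma}

\paragraph{Coding finite sets.}
Let $T_0$ be the sentence in the vocabulary $\{\in,P,Q\}$ which states extensionality, the existence of $\varnothing$ and of $s\cup\{a\}$ for all $s$ and $a$, and that $P$ and $Q$ are the projections of Kuratowski pairs $\pr{a,b}$. In a model $M$ of $T_0$ we have definable tuples and distinct definable numerals $0=\varnothing$, $1=\{0\}$, $2=\{1\}$, and so on. A subset of $M$ is \emph{coded} if it is the set of members of an element of $M$. All finite subsets are coded. An element is \emph{finite} if it has finitely many members, counted outside the model, and \emph{infinite} otherwise. We write $\Fin(M)$ for the set of finite elements.

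A model is \emph{standard} if all its elements are finite. Every infinite set carries a standard model of $T_0$, obtained from a bijection with the set of its finite subsets.

\begin{definition}
A \emph{base sentence} is a sentence $T$ which implies $T_0$, in a finite vocabulary of binary relation symbols. The variety $\RA(T)$ consists of the relation algebras, with a constant for each of these symbols, which satisfy \eqref{eq:qp} and $T^*=\top$.
\end{definition}

If $M\models T$ then $\Rel(M)\in\RA(T)$. By Fact \ref{fact:tarski} and Lemma \ref{lem:translation}, every simple member of $\RA(T)$ embeds into such an algebra. So an equation holds in $\RA(T)$ as soon as it holds in $\Rel(M)$ for all $M\models T$. Symbols of other arities may be used in base sentences as abbreviations, by reading $R(\vec a)$ as $R'(\pr{\vec a},\pr{\vec a})$ for a binary symbol $R'$.

\section{Canonicity via definability: main strategy}\label{sec:strategy}

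In this section we describe the canonical subvarieties of $\RA(T)$ in model-theoretic terms, and then prove the lemma on which both theorems rest.

\subsection{Definable and invariant relations}

\begin{definition}
A \emph{large model} of a base sentence $T$ is a $(2^{|\lambda|})^+$-saturated model $M$ of $T$ in some first-order language $\lambda$ extending that of $T$. Here $|\lambda|$ is the number of formulas. A subset of $M$ is \emph{small} if it has at most $2^{|\lambda|}$ elements. A relation on $M$ is \emph{invariant} (\emph{over} $b$) if the membership of a tuple in it depends only on the complete $\lambda$-type of that tuple (over $b$). We write $\Def(M)$ for the set of binary relations which are $\lambda$-definable without parameters, and $\Inv(M)$ for the set of invariant binary relations.
\end{definition}

Every model of $T$, in any language, has a large elementary extension. The next proposition is a form of the familiar link between canonical extensions and saturation (cf.\ \cite{Fine} and \cite[Chapter 3]{HH}).

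\begin{prop}\label{prop:dictionary}
Let $T$ be a base sentence.
\begin{enumerate}
\item For every large model $M$ of $T$, the sets $\Def(M)$ and $\Inv(M)$ are subalgebras of $\Rel(M)$, and $\Def(M)^\delta\cong\Inv(M)$.
\item Every simple member of $\RA(T)$ is isomorphic to $\Def(M)$ for some large model $M$.
\item A subvariety $\W$ of $\RA(T)$ is canonical iff $\Def(M)\in\W$ implies $\Inv(M)\in\W$ for all large models $M$. In particular, $\RA(T)$ is canonical.
\end{enumerate}
\end{prop}
\begin{proof}
1. Clearly $\Def(M)$ is a subalgebra. Its ultrafilters are the complete $2$-types, all of which are realized. So the map $S\mapsto\{(a,b)\mid\mathrm{tp}(a,b)\in S\}$ is a Boolean isomorphism from $\Def(M)^\delta$ onto $\Inv(M)$, and it preserves converse and the constants. In the ultrafilter frame, $\mathrm{tp}(a,b)$ lies in the composition of $\{p\}$ and $\{q\}$ iff $(a,b)\in y\comp y'$ for all $y\in p$ and $y'\in q$. By saturation, this holds iff $\mathrm{tp}(a,c)=p$ and $\mathrm{tp}(c,b)=q$ for some $c$. Hence composition is preserved too.

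2. Let $\C$ be a subalgebra of $\Rel(M_0)$, where $M_0\models T$. Expand $M_0$ by a relation symbol for each $y\in\C$, and let $M$ be a large elementary extension. By elementarity, $y\mapsto y^M$ is an embedding of $\C$ into $\Def(M)$. It is onto by Lemma \ref{lem:translation}(1).

3. Necessity follows from item 1. For sufficiency, let $\C\in\W$. The \emph{ideal} elements of $\C$, those with $\top\comp y\comp\top=y$, form a Boolean algebra. Each ultrafilter $U$ of this Boolean algebra determines a simple quotient $\C_U$ of $\C$, whose ultrafilters correspond to the ultrafilters of $\C$ including $U$. Ideal elements satisfy $y\comp\top=\top\comp y=y\cv=y$. So ultrafilters of $\C$ which are linked by the relation for composition or for converse contain the same ideal elements. The ultrafilter frame of $\C$ is therefore the disjoint union of those of the $\C_U$, and $\C^\delta\cong\prod_U\C_U^\delta$. By items 1 and 2 and the hypothesis, every factor is in $\W$.
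\end{proof}

\begin{definition}
A \emph{problem} over $T$ is a first-order sentence $\theta(Y)$ in the vocabulary of $T$ and one more binary symbol $Y$. A \emph{solution} in $M$ is a relation $Y\subseteq M^2$ satisfying it. The variety $\V(T,\theta)$ is the subvariety of $\RA(T)$ defined by the equation $\theta^*=\bot$, in which $Y$ is a variable.
\end{definition}

The variety $\V(T,\theta)$ has a finite equational basis computable from $T$ and $\theta$. For $M\models T$, a subalgebra of $\Rel(M)$ belongs to it iff it contains no solution. Thus Proposition \ref{prop:dictionary} gives:

\begin{cor}\label{cor:criterion}
$\V(T,\theta)$ is canonical iff, for every large model $M$ of $T$, the existence of a solution in $\Inv(M)$ implies the existence of a solution in $\Def(M)$.
\end{cor}

Below, $Y[b]=\{a\mid(a,b)\in Y\}$ denotes the \emph{column} of $Y$ at $b$. If $Y$ is invariant then $Y[b]$ is invariant over $b$. If moreover $b$ is a numeral, then $Y[b]$ is invariant.

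\subsection{Amenable sets}

We begin with the usual reason for the failure of canonicity.

\begin{example}[Induction]\label{ex:induction}
Call $K\subseteq M$ a \emph{cut} if $\varnothing\in K$, if $s\in K$ implies $s\cup\{a\}\in K$ for all $a\in M$, and if $K\ne M$. Every cut includes $\Fin(M)$, so a standard model has no cuts. By elementarity, a large elementary extension $M$ of a standard model has no definable cuts. However, $M$ has infinite elements by saturation, so $\Fin(M)$ is an invariant cut. Hence the problem ``$Y[0]$ is a cut'' defines a variety which is not canonical.
\end{example}

A large model may have many invariant cuts, and no first-order condition true of $\Fin(M)$ can hold of that cut alone in all large models. Corollary \ref{cor:criterion} asks for less: it is enough to make the unwanted solutions definable. The following condition does so.

\begin{definition}
Write $s\preccurlyeq x$ if some coded set of pairs is an injection from the members of $s$ to the members of $x$. A set $Z\subseteq M$ is \emph{$x$-amenable} if, for every $s\preccurlyeq x$, the set of members of $s$ lying in $Z$ is coded.
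\end{definition}

This is a first-order condition on $x$ and $Z$. If $x$ is finite, then so is every $s\preccurlyeq x$, and hence every set is $x$-amenable.

\begin{lemma}\label{lem:key}
Let $M$ be a large model and let $x\in M$ be infinite. If $Z\subseteq M$ is $x$-amenable and invariant over $b$, then $Z$ is definable with the single parameter $b$. If $Z$ is $x$-amenable and invariant, then $Z$ is definable without parameters.
\end{lemma}
\begin{proof}
We prove the first statement; for the second, omit $b$. Let $S$ be the Stone space of complete $1$-types over $b$. Choose a small set $B$ containing a realization of each of them. Since $x$ is infinite and finite sets of pairs are coded, $s\preccurlyeq x$ holds for every finite $s$. So the set of conditions
\[\{s\preccurlyeq x\}\cup\{a\in s\mid a\in B\}\]
on $s$ is finitely satisfiable, and by saturation some $s\in M$ satisfies it. By amenability, some $t\in M$ codes the set of members of $s$ lying in $Z$. Put
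\[S_1=\{\mathrm{tp}(a/b)\mid a\in t\},\qquad S_0=\{\mathrm{tp}(a/b)\mid a\in s\text{ and }a\notin t\}.\]
Both sets are closed in $S$. Indeed, if each formula of a type $p$ is satisfied by a member of $t$, then $p(v)\cup\{v\in t\}$ is finitely satisfiable and hence realized, and the same argument applies to $S_0$. The two sets cover $S$, because every element of $B$ is a member of $s$. By invariance, all realizations of a type in $S_1$ lie in $Z$, and no realization of a type in $S_0$ does. So $S_1$ is the complement of $S_0$ and is clopen. The formula over $b$ which determines $S_1$ defines $Z$.
\end{proof}

\section{From second-order sentences to modal axioms}\label{sec:SO}

In this section we prove the first main theorem. We encode second-order logic in subvarieties of $\RA(T_0)$, and then pass to the basic modal language.

\subsection{The variety associated with a sentence}

Second-order logic is taken with its full semantics and with nonempty domains. Replacing functions by their graphs and quantifying universally over the non-logical symbols does not affect validity. So it suffices to consider sentences $\chi$ which contain only equality, individual variables and relation variables.

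Let $D$ be a unary predicate. The first-order sentence $\chi^D$ is obtained from $\chi$ as follows. Individual quantifiers are relativized to $D$. Each relation variable $R$ is replaced by a fresh, unrelativized individual variable $r$, and $R(\vec v)$ is replaced by $\pr{\vec v}\in r$.

\begin{lemma}\label{lem:small}
Let $M$ be a large model and $D\subseteq M$.
\begin{enumerate}
\item If $D$ is small and nonempty, then $(M,D)\models\chi^D$ iff $\chi$ is true in the domain $D$.
\item If $D$ is invariant, then $D$ is small iff every coded subset of $D$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $R\subseteq D^n$. Consider the conditions $\pr{\vec a}\in r$ for $\vec a\in R$ and $\pr{\vec a}\notin r$ for $\vec a\in D^n\setminus R$. They are finitely satisfiable and their parameters form a small set, so some $r\in M$ satisfies them. Thus the elements of $M$ represent all relations on $D$, and the claim follows by induction on formulas.

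2. Suppose that $D$ is small and that $s$ is infinite. By saturation $s$ has a member different from all elements of $D$, so $s$ does not code a subset of $D$.

Conversely, suppose that $D$ is not small. There are at most $2^{|\lambda|}$ complete $1$-types, so some type $p$ has infinitely many realizations in $D$. Consider the conditions ``$s$ has at least $n$ members'', for $n\in\omega$, and ``all members of $s$ satisfy $\gamma$'', for $\gamma\in p$. They are finitely satisfiable, hence satisfied by some $s$. All members of this infinite element realize $p$, so they lie in $D$ by invariance.
\end{proof}

\begin{definition}
The problem $\theta_\chi(Y)$ over $T_0$ makes the following statements about $K=Y[0]$ and $D=Y[1]$:
\begin{enumerate}
\item[(a)] $K$ is a cut;
\item[(b)] $K$ and $D$ are $x$-amenable for every $x\in K$;
\item[(c)] every element all of whose members lie in $D$ belongs to $K$;
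\item[(d)] $D$ is nonempty and $\chi^D$ is false.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:SO}
The sentence $\chi$ is valid iff $\V(T_0,\theta_\chi)$ is canonical.
\end{prop}
\begin{proof}
We use Corollary \ref{cor:criterion}. Suppose that $\chi$ is valid, and let $Y$ be an invariant solution in a large model $M$. Then $K$ and $D$ are invariant. If all elements of $K$ were finite, then $D$ would be small by (c) and Lemma \ref{lem:small}(2). By (d) and Lemma \ref{lem:small}(1), $\chi$ would then be false in $D$. Hence $K$ contains an infinite element $x$. By (b) and Lemma \ref{lem:key}, both $K$ and $D$ are definable without parameters. So $(K\times\{0\})\cup(D\times\{1\})$ is a solution in $\Def(M)$.

Conversely, suppose that $\chi$ is false in a nonempty set $D$. Take a standard model $M_0$ of $T_0$ whose domain includes $D$. Add a constant for each element of $M_0$, and let $M$ be a large elementary extension in this language. By Example \ref{ex:induction}, no relation in $\Def(M)$ satisfies (a). Put $K=\Fin(M)$. The set $D$ is small, and it is invariant because each of its elements is named by a constant. So $(K\times\{0\})\cup(D\times\{1\})$ is invariant. It satisfies (a) by Example \ref{ex:induction}, (b) because every $x\in K$ is finite, (c) by Lemma \ref{lem:small}(2), and (d) by Lemma \ref{lem:small}(1). Thus there is an invariant solution and no definable one.
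\end{proof}

\subsection{Reduction to one modality}

Simulations of several modalities by one go back to Thomason \cite{Tho74}; see \cite{KW}, and \cite{GPV} for polyadic operators. The version needed here has a short direct proof.

\begin{lemma}\label{lem:simulation}
From a finite equational basis of a subvariety $\W$ of $\RA(T_0)$ one can compute a formula of the basic modal language which is canonical iff $\W$ is.
\end{lemma}
\begin{proof}
\emph{Step 1: unary operators.} Consider the linear terms
\[\mu_1(y)=\pi_0\comp y\comp\pi_1\cv,\qquad\mu_2(y)=\pi_1\comp y\comp\pi_2\cv,\qquad\mu_3(y)=\pi_0\cv\comp(\id\wedge y)\comp\pi_2,\]
together with $y\cv$, and $c\wedge y$ for $c$ among $\id$, $\in$, $P$, $Q$. For $\C\in\RA(T_0)$, let $\C^\circ$ be the Boolean algebra of $\C$ with these unary operators. The constants are recovered by substituting $\top$ for $y$. Composition is recovered by the equation
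\[y\comp y'=\mu_3(\mu_1(y)\wedge\mu_2(y')),\]
which holds in $\Rel(M)$ because every triple has the form $(\pi_0z,\pi_1z,\pi_2z)$.

Hence $\W^\circ=\{\C^\circ\mid\C\in\W\}$ is a variety term-equivalent to $\W$. A basis for it consists of the translated axioms of $\W$ and the equations identifying each unary operator with the translation of its defining term. For $\C\in\W$ we have $\C^\delta\in\RA(T_0)$, and $(\C^\circ)^\delta=(\C^\delta)^\circ$ by Fact \ref{fact:can}(3). So $\W^\circ$ is canonical iff $\W$ is. Denote its operators by $\Diamond_1,\dots,\Diamond_m$.

\emph{Step 2: one operator.} In the basic modal language, put
\[t_i=\Box^{i+1}\bot\wedge\Diamond^i\top,\qquad c_i=\Diamond t_i\wedge\neg t_{i+1},\qquad \Diamond_iy=c_0\wedge\Diamond(c_i\wedge\Diamond(c_i\wedge\Diamond(c_0\wedge y))).\]
For a modal algebra $\A$, let $\A^\flat$ be the Boolean algebra of elements below $c_0$, with these operators $\Diamond_1,\dots,\Diamond_m$. The whole Boolean algebra of $\A$ with the same operators is the product of $\A^\flat$ and an algebra whose operators are constantly $\bot$. By Fact \ref{fact:can}(1) and (3), it follows that
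\begin{equation}\label{eq:flat}
(\A^\flat)^\delta\cong(\A^\delta)^\flat .
\end{equation}

Next, every BAO $\B$ with $m$ unary operators is isomorphic to some $\A^\flat$. To see this, represent $\B$ as an algebra of subsets of a Kripke frame $(X,R_1,\dots,R_m)$. Take the points $(w,i)$ and $k_i$, for $w\in X$ and $0\le i\le m$, with the following arrows:
\begin{itemize}
\item $k_{i+1}\to k_i$ for $i<m$, and $(w,i)\to k_i$ for $i\le m$;
\item $(w,0)\to(w,i)$ and $(w,i)\to(w,0)$ for $i\ge1$;
\item $(w,i)\to(v,i)$ whenever $i\ge1$ and $wR_iv$.
\end{itemize}
The sets whose trace on every copy $X\times\{i\}$ belongs to $\B$ form a modal algebra $\A$. Each point $(w,i)$ lies on a cycle. So $t_i$ is true exactly at $k_i$ for $i\le m$, the formula $t_{m+1}$ is true nowhere, and $c_i$ is true exactly on $X\times\{i\}$. The term $\Diamond_i$ therefore follows the paths $(w,0)\to(w,i)\to(v,i)\to(v,0)$ with $wR_iv$, and $\A^\flat\cong\B$.

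Relativizing the equations of $\W^\circ$ to $c_0$ gives one modal formula $\varphi$ such that $\A\models\varphi$ iff $\A^\flat\in\W^\circ$. By \eqref{eq:flat} and the previous paragraph, $\varphi$ is canonical iff $\W^\circ$ is.
\end{proof}

\subsection{The complexity of canonicity}

\begin{thm}\label{thm:main}
From a second-order sentence $\chi$ one can compute a formula $\varphi_\chi$ of the basic modal language such that
\[\chi\text{ is valid}\quad\text{iff}\quad\varphi_\chi\text{ is canonical}.\]
Conversely, from a DLE-inequality or a modal formula one can compute a second-order sentence which is valid iff the input is canonical. Hence the canonical modal formulas and the valid second-order sentences form many-one equivalent sets.
\end{thm}
\begin{proof}
The first statement follows from Proposition \ref{prop:SO} and Lemma \ref{lem:simulation}. For the second, add a unary predicate $A$ to the signature. Completeness, density, compactness and the definitions of the $\sigma$- and $\pi$-extensions quantify only over elements and subsets of the completion. So one second-order sentence says that $A$ is a DLE of which the whole structure is the canonical extension. The required sentence says that if this holds and $A$ validates the input, then the whole structure validates the input.
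\end{proof}

\begin{cor}\label{cor:signatures}
Let a DLE-signature have at least two connectives of positive arity, at least one of which has an order-reversing coordinate. Then its set of canonical inequalities is many-one equivalent to the set of valid second-order sentences.
\end{cor}
\begin{proof}
Let $h$ have an order-reversing coordinate, and let $h'$ be another connective of positive arity. In a modal algebra write $y^1=y$ and $y^\partial=\neg y$. Interpret $h$ as $\bigwedge_iy_i^{\varepsilon_h(i)}$ if $h\in\cF$, and as $\bigvee_iy_i^{\varepsilon_h(i)}$ if $h\in\cG$. Interpret $h'$ as $\Diamond\bigwedge_iy_i^{\varepsilon_{h'}(i)}$ or $\Box\bigvee_iy_i^{\varepsilon_{h'}(i)}$ in the same way. Let the remaining connectives of $\cF$ and $\cG$ be constantly $\bot$ and $\top$, respectively.

Negation is recovered from $h$ by fixing the other arguments at $\top$ or $\bot$, and then $\Diamond$ is recovered from $h'$. So modal algebras are term-equivalent to a finitely based variety in the given signature. This equivalence commutes with canonical extensions by Remark \ref{rem:linear}. Now apply Theorem \ref{thm:main} and \eqref{eq:merge}.
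\end{proof}

Some hypothesis on the signature is needed: if $\cG$ is empty and all connectives are order-preserving, then every inequality is canonical \cite{GJ94}.

\begin{cor}\label{cor:CH}
The set of canonical modal formulas is not definable in $n$th-order arithmetic for any $n$. In particular, neither it nor its complement is r.e. Moreover, there is a modal formula whose canonicity is equivalent, provably in ZFC, to the continuum hypothesis.
\end{cor}
\begin{proof}
Truth in $n$th-order arithmetic is many-one reducible to second-order validity, and some second-order sentence is valid iff the continuum hypothesis holds (cf.\ \cite{Sha,Vaa}). Apply Theorem \ref{thm:main}, which was proved in ZFC, and Tarski's theorem on the undefinability of truth.
\end{proof}

\begin{cor}\label{cor:limits}
Let $\bL_0,\bL_1,\dots$ be canonical normal modal logics such that the relation $\psi\in\bL_i$ is definable in $n$th-order arithmetic for some $n$. Then there is a canonical formula $\varphi$ such that $\bK\oplus\varphi\ne\bL_i$ for all $i$.
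\end{cor}
\begin{proof}
The set of all $\varphi$ such that $\bK\oplus\varphi=\bL_i$ for some $i$ is definable in $n$th-order arithmetic and consists of canonical formulas. By Corollary \ref{cor:CH} it omits one of them.
\end{proof}

\begin{remark}
By Lemma \ref{lem:fragment}, Corollary \ref{cor:limits} applies to the modal fragments of any effective family of canonical logics, in varying finite signatures. One such family consists of the logics with finitely many axioms accepted by ALBA, or by any other sound algorithm for canonicity. By \cite[Sections 3.5 and 7.2]{GMPTZ}, another consists of the logics of the display calculi $\mathbf{DL}$ extended by finitely many analytic structural rules. So auxiliary connectives do not help any of these methods to reach all canonical axioms.
\end{remark}

\begin{remark}
Some authors call $\varphi$ canonical as soon as it is valid in the canonical frame of $\bK\oplus\varphi$ over countably many variables. The formulas with this property do not form an r.e.\ set either. Indeed, if $\chi$ fails in a countable domain, then the proofs of Proposition \ref{prop:SO} and Lemma \ref{lem:simulation} give a countable algebra which validates $\varphi_\chi$ and whose canonical extension does not. That algebra is a quotient of the countable Lindenbaum algebra, so $\varphi_\chi$ fails in the canonical frame by Fact \ref{fact:can}(1). Let $\chi$ say that every second-order Peano structure on the domain satisfies a given sentence. This reduces truth in second-order arithmetic to the weaker property.
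\end{remark}

\section{From canonical logics to canonical axioms}\label{sec:basis}

In this section we replace an r.e.\ list of axioms by a single axiom, which says that no element of a model indexes a refutable member of the list. By compactness, some models contain infinite elements which behave like indices, and these would normally destroy canonicity. Lemma \ref{lem:key} allows us to neutralize them.

We use the following strengthening of a theorem of Kleene \cite{Kle}.

\begin{fact}[Craig and Vaught \cite{CV}]\label{fact:CV}
Let $\Gamma$ be an r.e.\ set of first-order sentences in a finite vocabulary, with no finite models. Then the models of $\Gamma$ are exactly the reducts of the models of one sentence, in a vocabulary with finitely many additional predicates.
\end{fact}

Fix an r.e.\ canonical DLE-logic $\bL$, and a computable enumeration $s_n\le t_n$ $(n\in\omega)$ of its inequalities. Let $\gn\beta$ be the numeral of the G\"odel number of a formula $\beta$.

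\subsection{The variety associated with a logic}

Take the symbols of $T_0$, the symbols $\sqsubseteq$ and $R_h$ of frames, a ternary predicate $\mathrm{Root}$, and an $(n_h+2)$-ary predicate $\mathrm{App}_h$ for each $h\in\cF\cup\cG\cup\{\top,\bot,\wedge,\vee\}$. Let $\Gamma$ consist of $T_0$, the axioms of frames, and for each $n$ a sentence saying that, for every $x$ with exactly $n$ members,
\begin{itemize}
\item $\mathrm{Root}(x,i,j)$ holds iff $i=\gn{s_n}$ and $j=\gn{t_n}$;
\item $\mathrm{App}_h(x,i,j_1,\dots,j_{n_h})$ holds iff $i=\gn{h(\beta_1,\dots,\beta_{n_h})}$ and $j_l=\gn{\beta_l}$ for all $l$, for some subformula $h(\beta_1,\dots,\beta_{n_h})$ of $s_n$ or $t_n$.
\end{itemize}
By Fact \ref{fact:CV} and the coding of tuples, there is a base sentence $T$ which implies $\Gamma$ and such that every model of $\Gamma$ can be expanded to a model of $T$.

For $M\models T$, let $\opu$ be the operation on $\Rel(M)$ which replaces each column by its upward closure under $\sqsubseteq$. Let each connective of $\bL$ act on $\Rel(M)$ column by column, according to \eqref{eq:complex}. By Lemma \ref{lem:translation}(2), $\opu$ is given by a linear term and the connectives by signed linear terms. These terms make sense in every $\C\in\RA(T)$. There $\opu$ is a closure operator, and its fixed points form a DLE $\C^\uparrow$ in the signature of $\bL$, since these facts are expressed by equations true in each $\Rel(M)$. Reading a relation as the family of its columns gives
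\begin{equation}\label{eq:power}
\Rel(M)^\uparrow\cong(M^+)^M .
\end{equation}

\begin{lemma}\label{lem:up}
For $\C\in\RA(T)$ we have $(\C^\uparrow)^\delta\cong(\C^\delta)^\uparrow$. This remains true if $\C^\uparrow$ is expanded by further operations, given by signed linear terms under which it is closed.
\end{lemma}
\begin{proof}
The algebra $\C^\uparrow$ is a subalgebra of the DLE which the same terms define on all of $\C$. By Fact \ref{fact:can}(1) and Remark \ref{rem:linear}, its canonical extension is the complete sublattice of $\C^\delta$ generated by $\C^\uparrow$, with the operations defined by these terms.

On $\C^\delta$, the map $\opu$ is a completely join-preserving closure operator. So its fixed points form a complete sublattice including $\C^\uparrow$. Conversely, a fixed point $y$ is the join of the elements $\opu(a)$ with $a$ an atom below $y$. By the definition of the $\sigma$-extension, $\opu(a)=\bigwedge\{\opu(c)\mid a\le c\in\C\}$, which is a meet of elements of $\C^\uparrow$.
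\end{proof}

\begin{definition}
For $Z\subseteq M$ and $i\in M$, put $Z_i=\{w\mid\pr{i,w}\in Z\}$. The first-order formula $\psi(x,Z)$ states:
\begin{enumerate}
\item[(a)] every $Z_i$ is an up-set, and $\mathrm{App}_h(x,i,\vec j)$ implies $Z_i=h(Z_{j_1},\dots,Z_{j_{n_h}})$, for each $h$;
\item[(b)] there are $i,j$ with $\mathrm{Root}(x,i,j)$ and $Z_i\not\subseteq Z_j$;
\item[(c)] $Z$ is $x$-amenable.
\end{enumerate}
Let $\theta_\bL(Y)$ be the problem $\exists x\,\exists b\ \psi(x,Y[b])$, and let $\W=\V(T,\theta_\bL)$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $M\models T$, and let $\C$ be a subalgebra of $\Rel(M)$. Then $\C^\uparrow\not\models\bL$ iff $\psi(x,Y[b])$ holds for some $Y\in\C$, some $b\in M$ and some finite $x$.
\end{lemma}
\begin{proof}
Suppose that an assignment in $\C^\uparrow$ refutes $s_n\le t_n$, and let $y_\beta$ be the value of each subformula $\beta$ of $s_n$ or $t_n$. The relation
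\[Y=\{(\pr{\gn\beta,w},b)\mid\beta\text{ is such a subformula and }(w,b)\in y_\beta\}\]
belongs to $\C$ by Lemma \ref{lem:translation}(1). Choose $b$ with $y_{s_n}[b]\not\subseteq y_{t_n}[b]$, and choose $x$ with $n$ members. Then $Y[b]_i$ is $y_\beta[b]$ if $i=\gn\beta$ for a subformula $\beta$, and is empty otherwise. So (a) and (b) hold. Condition (c) holds because $x$ is finite.

Conversely, let $\psi(x,Y[b])$ hold, where $x$ has $n$ members. Assign to each variable $p$ the element
\[\opu(\{(w,b')\mid(\pr{\gn p,w},b')\in Y\})\]
of $\C^\uparrow$. By (a) and induction, the value of each subformula $\beta$ of $s_n$ or $t_n$ has the column $Y[b]_{\gn\beta}$ at $b$. By (b), the assignment refutes $s_n\le t_n$.
\end{proof}

\begin{prop}\label{prop:basis}
The variety $\W$ is canonical, and $\bL$ is the logic of $\{\C^\uparrow\mid\C\in\W\}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:finite}, $\C^\uparrow\models\bL$ for every simple $\C\in\W$. The same follows for all $\C\in\W$ by subdirect decomposition.

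To prove canonicity, let $M$ be a large model with $\Def(M)\in\W$. Then $\Def(M)^\uparrow\models\bL$. By Proposition \ref{prop:dictionary}(1) and Lemma \ref{lem:up}, the canonical extension of this algebra is $\Inv(M)^\uparrow$. As $\bL$ is canonical, $\Inv(M)^\uparrow\models\bL$. Now suppose that $\psi(x,Y[b])$ holds with $Y$ invariant. By Lemma \ref{lem:finite}, $x$ is infinite. By (c) and Lemma \ref{lem:key}, the set $Y[b]$ is defined by a formula $\gamma(v,b)$ with no other parameters. The relation defined by $\gamma(v_0,v_1)$ has the same column at $b$ as $Y$, so it is a solution in $\Def(M)$. This is a contradiction. Hence $\Inv(M)\in\W$, and Proposition \ref{prop:dictionary}(3) applies.

Finally, let $s\le t$ be an inequality outside $\bL$. By canonicity and Fact \ref{fact:can}(2), there is a frame $M$ such that $M^+$ validates $\bL$ and refutes $s\le t$. Taking a disjoint union of copies, we may assume that $M$ is infinite. Put a standard model of $T_0$ on its domain, and interpret $\mathrm{Root}$ and $\mathrm{App}_h$ as $\Gamma$ prescribes. Expand the result to a model of $T$. By \eqref{eq:power}, $\Rel(M)^\uparrow$ validates $\bL$ and refutes $s\le t$. All elements of $M$ are finite, so $\Rel(M)\in\W$ by Lemma \ref{lem:finite}.
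\end{proof}

\subsection{Back to DLE-signatures}

The lattice of $\C^\uparrow$ need not be Boolean, so $\W$ does not yet give an extension of $\bL$. We obtain one by storing a copy of $\C$ inside $\C^\uparrow$. By Lemma \ref{lem:translation}(2), linear terms define the operations
\[\ope(y)=\{(a,\pr{c,b})\mid a\in M,\ (c,b)\in y\},\qquad\opd(y)=\{(c,b)\mid(\varnothing,\pr{c,b})\in y\}.\]
The map $\opd$ is a Boolean homomorphism, and $\opd\ope(y)=y$. Every column of $\ope(y)$ is empty or full, so $\opu\ope(y)=\ope(y)$. These equations hold throughout $\RA(T)$.

Take $\wedge$, $\neg$, $\comp$, ${}\cv$ and the constants as the basic operations of $\W$. Let $\C^\Uparrow$ be the expansion of $\C^\uparrow$ by the restrictions of $\ope$, of $\opr=\opu\opd$, and of
\[o'(y_1,\dots,y_n)=\ope(o(\opd y_1,\dots,\opd y_n))\]
for each basic operation $o$ of $\W$. All these operations take their values in $\C^\uparrow$. They are given by signed linear terms; for $o=\neg$, note that $\neg'y=\ope\opd(\neg y)$. So $\C^\Uparrow$ is a DLE in a finite expansion of the signature of $\bL$.

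\begin{lemma}\label{lem:retract}
The algebras isomorphic to some $\C^\Uparrow$ with $\C\in\W$ form a finitely based canonical variety.
\end{lemma}
\begin{proof}
Write $\opk(y)$ for $y\wedge'y$, which equals $\ope\opd(y)$ in $\C^\Uparrow$. For a term $\tau$ of $\W$, let $\tau'$ be obtained by priming its operations and replacing each variable $y$ by $\opk(y)$. In $\C^\Uparrow$ we have $\tau'(\vec y)=\ope(\tau(\opd\vec y))$. Every basic operation $h$ of $\C^\Uparrow$, including the lattice operations, is the restriction of a term $\tau_h$ of $\W$. Consider these finitely many equations:
\begin{enumerate}
\item[(i)] $\opk\opk(y)=\opk(y)$, and $\opk(o'(\vec y))=o'(\vec y)$ for each basic operation $o$ of $\W$;
\item[(ii)] $\tau_1'=\tau_2'$ for each equation $\tau_1=\tau_2$ in the basis of $\W$;
\item[(iii)] $\opk\ope(y)=\ope(y)$, \ $\opr\ope(y)=y$, \ and \ $\ope\opr(y)=\opu'(y)$;
\item[(iv)] $\ope(h(\vec y))=\tau_h'(\ope\vec y)$ for each basic operation $h$ of $\C^\Uparrow$.
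\end{enumerate}
They hold in $\C^\Uparrow$, because $\opd\ope$ is the identity and $\opu$ fixes $\C^\uparrow$ pointwise.

Conversely, let $\A$ satisfy them. By (i) and (ii), the fixed points of $\opk$ with the primed operations form an algebra $\C\in\W$, on which each term $\tau$ is computed by $\tau'$. By (iii), $\ope$ maps $\A$ injectively into $\C$. Its image lies in $\C^\uparrow$, since $\ope(y)=\ope\opr\ope(y)=\opu'(\ope(y))$. Every $z\in\C^\uparrow$ is in the image, since $z=\opu'(z)=\ope\opr(z)$. By (iv), $\ope$ is an isomorphism from $\A$ onto $\C^\Uparrow$.

So the class is a finitely based variety. It is canonical by Lemma \ref{lem:up} and Proposition \ref{prop:basis}.
\end{proof}

\begin{thm}\label{thm:basis}
For a DLE-logic $\bL$ in a finite signature, the following are equivalent:
\begin{enumerate}
\item $\bL$ is r.e.\ and canonical;
\item some canonical inequality, in a finite expansion of the signature, axiomatizes a conservative extension of $\bL$.
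\end{enumerate}
\end{thm}
\begin{proof}
Assume item 1. By \eqref{eq:merge}, the variety of Lemma \ref{lem:retract} is axiomatized by one inequality, which is therefore canonical. Its logic is conservative over $\bL$ by Proposition \ref{prop:basis}. Conversely, a fragment of a finitely axiomatized logic is r.e., and a fragment of a canonical logic is canonical by Lemma \ref{lem:fragment}.
\end{proof}

\section{Earlier methods: a comparison}\label{sec:comparison}

\paragraph{Second-order logic in modal logic.}
The closest precedent of Theorem \ref{thm:main} is Thomason's reduction of second-order logic to modal consequence over Kripke frames \cite{Tho75}. There, modal axioms are used to describe intended frames, and the quantification over all valuations supplies the second-order strength. Canonicity requires control over the canonical extensions of \emph{all} algebras validating an axiom, and compactness guarantees that many of these are unintended. Lemma \ref{lem:key} provides this control. The second-order quantifiers are then interpreted by saturation, through Lemma \ref{lem:small}.

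\paragraph{Clopen and arbitrary solutions.}
The constructions of \cite{GHV,HV} compare the clopen colourings of a graph with its arbitrary colourings, and rely on probabilistic combinatorics. Corollary \ref{cor:criterion} makes the same comparison for an arbitrary first-order problem. The ingredients of Lemma \ref{lem:key} are familiar elsewhere. Amenability is modelled on the piecewise coded sets used in the study of models of arithmetic and their cuts (cf.\ \cite{KP}). The element $s$ in its proof plays the role of a hyperfinite set containing a given small set, as in nonstandard analysis. To our knowledge, they have not been used to obtain canonicity before.

\paragraph{Finite axiomatization with additional symbols.}
Theorem \ref{thm:basis} is an analogue for canonical logics of the theorems of Kleene \cite{Kle} and of Craig and Vaught \cite{CV}. Its algebraic prototype is Fact \ref{fact:tarski}. The representable relation algebras have no canonical axiomatization \cite{HV}, but two constants and finitely many canonical equations enforce representability. Coding an enumeration of axioms is a standard device. The new point is that condition (c) in $\psi$ keeps the resulting variety canonical, whatever the reason for the canonicity of $\bL$.

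\section{Power and limits of canonical axioms: Conclusion}\label{sec:conclusion}

Up to conservative extension, single canonical axioms generate exactly the r.e.\ canonical DLE-logics. Recognizing these axioms is exactly as hard as recognizing second-order validity, already with one modality. The analytic inductive inequalities describe the reach of analytic structural rules in syntactic terms. No description of that kind exists for canonicity, and for some formulas ZFC, if consistent, does not decide the matter.

Our reduction uses Boolean complementation and a non-transitive accessibility relation. It leaves open the complexity of canonicity for positive modal logic, for extensions of $\mathbf{K4}$, and for superintuitionistic logics in their own language.

\appendix

\section{The translation into relation algebra terms}\label{app}

This appendix proves Lemma \ref{lem:translation}. Choose $N\ge1$ such that all displayed and all bound variables of $\gamma$ are among $v_0,\dots,v_N$. Say that $z\in M$ \emph{codes} the assignment $(\pi_0z,\dots,\pi_Nz)$ if all these values are defined. Every assignment has a code. The term
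\[\Delta=\id\wedge\bigwedge_{i\le N}(\pi_i\comp\pi_i\cv)\]
denotes the identity relation on the set of codes. Reading the equality symbol as $\id$, define
\begin{align*}
[R(v_i,v_j)]&=\Delta\wedge(\pi_i\comp R\comp\pi_j\cv), & [\gamma_1\wedge\gamma_2]&=[\gamma_1]\wedge[\gamma_2],\\
[\exists v_i\,\gamma_1]&=\Delta\wedge\Big(\big(\bigwedge_{j\ne i}(\pi_j\comp\pi_j\cv)\big)\comp[\gamma_1]\comp\top\Big), & [\neg\gamma_1]&=\Delta\wedge\neg[\gamma_1].
\end{align*}
The meet over $j\ne i$ relates two codes iff their assignments agree outside $v_i$. By induction, $[\gamma]$ is therefore the set of pairs $(z,z)$ such that $z$ codes an assignment satisfying $\gamma$. For item 1, take $\gamma^*=\pi_0\cv\comp[\gamma]\comp\pi_1$. For item 2, the term $[\gamma]$ is closed, and the required linear term is
\[\pi_0\cv\comp\Big([\gamma]\wedge\bigwedge_{1\le i\le n}(\pi_{2i}\comp y_i\comp\pi_{2i+1}\cv)\Big)\comp\pi_1 .\]

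\end{document}
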